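\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3.4cm,right=3.4cm,top=3.6cm,bottom=3.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\title{Trivial amenable radical without $C^\ast$-simplicity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Boudec proved that a countable group with trivial amenable radical need not be $C^\ast$-simple, and that every countable group is contained in such a counter-example. We give a short, self-contained proof of both statements by means of reduced words in a free product. One counter-example is obtained by adjoining a single involution to the left translations of the free group of rank two. We also include an elementary proof of Le Boudec's criterion for groups acting on trees.
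\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable discrete group, and let $\lambda$ be its left-regular representation on $\ell^2(G)$. The group is called $C^\ast$-simple when the norm closure $C^\ast_r(G)$ of $\lambda(\C[G])$ is a simple algebra. The first example, due to Powers \cite{Pow}, was the free group of rank two; many others are described in the survey \cite{Har}.

\medskip

A $C^\ast$-simple group has no amenable normal subgroup other than $1$, that is, its amenable radical is trivial \cite{PS}. Whether this necessary condition is sufficient remained open for a long time. After the dynamical characterization of $C^\ast$-simplicity in \cite{KK}, and the identification in \cite{BKKO} of triviality of the radical with uniqueness of the trace, Le Boudec \cite{LB17} settled the question by showing that \emph{there are countable groups with trivial amenable radical that are not $C^\ast$-simple}. The aim of this note is a simpler proof of this theorem, including the strong form in which the group is required to contain a given countable group.

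\medskip

The proof in \cite{LB17} has two parts. The first is a criterion for groups acting on trees. It is established twice, the shorter argument being based on an observation of Haagerup and Olesen \cite{HO}. The second part, where most of the work lies, is to produce groups that meet the criterion. These are defined by piecewise or local conditions on tree automorphisms. Amenability is proved for fixators of vertices or of half-trees and then transferred to stabilizers of ends, and finite generation is taken from \cite{LB16}. Ivanov and Omland \cite{IO} later treated one of these groups by generators and relations, and applied the Haagerup--Olesen observation to an edge stabilizer rather than to an end. Their approach was extended to other amalgams and to HNN-extensions in \cite{BIO,Iva}.

\medskip

We keep the Haagerup--Olesen observation and replace the rest. Our group is generated by a free product, acting on itself by translations, and one further permutation. There is then no presentation or local condition to verify, and finite generation is visible. Both conclusions come from the local solvability of one explicit subgroup. The proof that the group is a counter-example involves no tree and no boundary: it consists of Lemma \ref{lem-HO} and \S\ref{subsec-B}.

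\section{Results}

We first recall the criterion, which is Theorem A of \cite{LB17}. The terminology is explained in \S\ref{subsec-A}.

\begin{thmintro} \label{thm-tree}
Let $T$ be a tree, not necessarily locally finite, and let $G$ be a countable group of automorphisms of $T$ whose action is minimal and of general type. Suppose that each half-tree is fixed pointwise by a non-trivial element of $G$, and that some end of $T$ has an amenable stabilizer. Then the amenable radical of $G$ is trivial, and $G$ is not $C^\ast$-simple.
\end{thmintro}

For the second conclusion we argue as in the second proof in \cite{LB17}. The first is classical, and is deduced there from the classification of actions on trees and from ping-pong \cite{PV}; we obtain it directly from an invariant mean. The two theorems below do not depend on Theorem \ref{thm-tree}.

\subsection*{Changing the first letter}

Let $A$ be a group with an automorphism $\sigma$, and let $\Lambda = A \ast \gen{t}$, where $\gen{t}$ is infinite cyclic. By a \emph{letter} we mean a non-trivial element of $A$. A reduced word is thus an alternating product of letters and non-trivial powers of $t$, and we identify elements of $\Lambda$ with reduced words. Each element can be written uniquely as $xv$, where $x \in A$ and $v$ does not begin with a letter. The formula
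\[ a(xv) = \sigma(x)\,v \]
therefore defines a permutation $a$ of $\Lambda$. We view $\Lambda$ as a subgroup of $\mathrm{Sym}(\Lambda)$ through left translations, and set
\[ G(A,\sigma) = \gen{\Lambda, a} \leq \mathrm{Sym}(\Lambda). \]

\begin{thmintro} \label{thm-main}
If $A$ is countable and $\sigma$ is not the identity, then $G(A,\sigma)$ is a countable group with trivial amenable radical, and it is not $C^\ast$-simple.
\end{thmintro}

For instance, when $A = \Z$ and $\sigma = -\mathrm{id}$, the group $\Lambda$ is free on two generators $x,t$. The involution $a$ replaces the initial power $x^k$ of a word by $x^{-k}$, and the three permutations $x,t,a$ generate a counter-example.

Since nothing is asked of $A$ beyond countability, the same construction yields the embedding theorem \cite[Theorem D]{LB17}.

\begin{thmintro} \label{thm-embedding}
Any countable group $\Gamma$ is a subgroup of a countable group $G$ which has trivial amenable radical and is not $C^\ast$-simple. One can choose $G$ so that it is finitely generated if $\Gamma$ is, and torsion free if $\Gamma$ is.
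\end{thmintro}

Theorem \ref{thm-main} takes the place of the two families of examples in \cite[Theorems B and C]{LB17}, which we do not revisit. Our contribution is the argument rather than the groups. The groups $G(A,\sigma)$ are close relatives of the groups with almost prescribed local action of \cite{LB16,LB17}, and the relations found in Lemma \ref{lem-amenable} are of the kind used as defining relations in \cite{IO,Iva}. Letting a permutation act on the first letter of a reduced word goes back to van der Waerden's proof of the normal form theorem \cite{vdW}.

\section{General result}

We use only the standard properties of amenability: the existence of F\o lner sets and of invariant means, amenability of solvable groups, non-amenability of non-abelian free groups, and stability under subgroups, quotients, extensions and increasing unions. In particular, if $N$ and $M$ are amenable subgroups of a group and $N$ is normal, then $NM$ is amenable.

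\subsection{Construction of an ideal}

The following lemma is the observation of Haagerup and Olesen \cite{HO}. We include a proof.

\begin{lem} \label{lem-HO}
Let a countable group $G$ act on a set $X$, and let $o \in X$ have an amenable stabilizer $H$. Suppose that there are non-trivial elements $a,b \in G$ such that each point of $X$ is fixed by $a$ or by $b$. Then $G$ is not $C^\ast$-simple.
\end{lem}

\begin{proof}
Let $\pi$ be the permutation representation on $\ell^2(X)$, and let $I$ be the two-sided ideal of $\C[G]$ generated by $z = (1-a)(1-b)$. The coefficient of the identity in $z$ is positive, so $\lambda(z) \neq 0$. If $b$ moves a point $p$, then it also moves $bp$, so $a$ fixes both points. It follows that $\pi(z) = 0$, and hence $\pi(I) = 0$.

Let $(F_i)$ be a F\o lner sequence in $H$, and let $\eta_i = |F_i|^{-1/2}\mathbf{1}_{F_i} \in \ell^2(G)$. For every $g \in G$,
\[ \langle \lambda(g)\eta_i,\eta_i \rangle = |gF_i \cap F_i|/|F_i| \longrightarrow \mathbf{1}_H(g) = \langle \pi(g)\delta_o,\delta_o \rangle. \]
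Hence $|\langle \pi(f)\delta_o,\delta_o \rangle| \leq \|\lambda(f)\|$ for all $f \in \C[G]$. Taking $f = 1-y$ with $y \in I$ gives $\|1-\lambda(y)\| \geq 1$. The closure of $\lambda(I)$ is therefore a non-zero proper ideal of $C^\ast_r(G)$.
\end{proof}

\subsection{Proof of Theorem A} \label{subsec-A}

Deleting an edge of $T$ leaves two components, called half-trees. An automorphism is hyperbolic if it translates along a bi-infinite line, its axis. An action is minimal if $T$ is the only non-empty invariant subtree, and of general type if there are two hyperbolic elements whose axes have no end in common.

\begin{proof}[Proof of Theorem \ref{thm-tree}]
Take two complementary half-trees, and non-trivial elements $a,b \in G$ fixing the first and the second pointwise. Every end is fixed by $a$ or by $b$, so $G$ is not $C^\ast$-simple by Lemma \ref{lem-HO}.

Now suppose that an amenable normal subgroup $N$ contains some $\gamma \neq 1$. Since $T$ has at least four ends, it has vertices of degree at least three. They span $T$ by minimality, so $\gamma$ moves one of them, say $v$. Choose a component $Y$ of $T \setminus \{v\}$ containing neither $\gamma v$ nor $\gamma^{-1} v$. The vertices of $Y$ are closer to $v$ than to $\gamma v$, and the opposite holds in $\gamma Y$. Thus the half-trees $Y$ and $\gamma Y$ are disjoint.

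By minimality the axes of hyperbolic elements also span $T$, so one of them meets $Y$. Hence some hyperbolic $g \in G$ has its attracting end in $Y$. As the action is of general type, there is an axis which does not have the repelling end of $g$ as an end, and a large power of $g$ carries this axis into $Y$. So $Y$ contains the axis of a hyperbolic element $h \in G$.

The half-tree $Y'$ complementary to $Y$ projects to a single vertex of this axis, so the sets $h^k Y'$, $k \in \Z$, are pairwise disjoint. The amenable group $N\gen{h}$ preserves a finitely additive probability measure $\mu$ on the vertices of $T$. Then $\mu(Y') = 0$, so the disjoint sets $Y$ and $\gamma Y$ both have measure $1$, a contradiction.
\end{proof}

\section{Changing the first letter}

In this section $A$ is countable, $\sigma \neq \mathrm{id}$ and $G = G(A,\sigma)$, so $G$ is countable. We write $g(w)$ for the image of $w \in \Lambda$ under $g \in G$, and $gw$ for the product in $G$.

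\subsection{Proof of Theorem B} \label{subsec-B}

Denote by $|w|$ the number of letters in a reduced word $w$, powers of $t$ not being counted. Let $U$ be the set of reduced words that do not end with a letter, including the empty word $1$. For $u \in U$, let $C_u$ be the set of reduced words that begin with $u$ followed by a letter, and put $a_u = uau^{-1}$. Since $u^{-1}w$ begins with a letter exactly when $w \in C_u$, the permutation $a_u$ is the identity outside $C_u$, and
\begin{equation} \label{eq-au}
a_u(uxw) = u\,\sigma(x)\,w
\end{equation}
whenever $x$ is a letter and $uxw$ is reduced. In other words, $a_u$ applies $\sigma$ to the $(|u|+1)$-th letter of a word, provided that what precedes this letter is exactly $u$. We set
\[ H = \gen{a_u : u \in U} \qquad \text{and} \qquad M = \gen{H,t}. \]

\begin{lem} \label{lem-amenable}
The group $M$ is an increasing union of solvable groups. In particular $M$ and $H$ are amenable.
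\end{lem}

\begin{proof}
Let $K_n$ be generated by the $a_v$ with $v \in U$ and $|v| = n$. The corresponding sets $C_v$ are pairwise disjoint, so $K_n$ is abelian.

Let $v \in U$ with $|v| = n$, and let $h$ be either $t^{\pm 1}$ or $a_u^{\pm 1}$ with $|u| < n$. Then $h(v) \in U$ and $|h(v)| = n$. We claim that
\[ h\,a_v\,h^{-1} = a_{h(v)}. \]
For $h = t^{\pm 1}$ this is the definition. In the other case $h$ reads and modifies a word only up to its $n$-th letter, so it sends each reduced word $vxw \in C_v$ to $h(v)xw$. It thus maps $C_v$ onto $C_{h(v)}$, and the claim follows from \eqref{eq-au}.

Hence $K_n$ is normalized by $t$ and by $K_0,\ldots,K_{n-1}$. By induction, $K_n \cdots K_0 \gen{t}$ is a solvable group for every $n$, and $M$ is the union of these groups.
\end{proof}

The next lemma is an instance of Schreier's computation of the generators of a stabilizer.

\begin{lem} \label{lem-stab}
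We have $G = \Lambda H$, and $H$ is the stabilizer in $G$ of the empty word.
\end{lem}

\begin{proof}
The definition of $a$ gives $axa^{-1} = \sigma(x)$ for $x \in A$. Write $w \in \Lambda$ as $xv$, where $x \in A$ and $v$ does not begin with a letter. Then $v^{-1} \in U$, and for $\varepsilon = \pm 1$,
\[ a^{\varepsilon} w = \sigma^{\varepsilon}(x)\,a^{\varepsilon} v = \sigma^{\varepsilon}(x)\,v\,(a_{v^{-1}})^{\varepsilon} \in \Lambda H. \]
So $\Lambda H$ is stable under left multiplication by $a^{\pm 1}$ and by $\Lambda$, and must be all of $G$. Since $H$ fixes the empty word and $\Lambda$ acts freely, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The non-trivial permutations $a$ and $a_t$ are supported in the disjoint sets $C_1$ and $C_t$, and the empty word has an amenable stabilizer by Lemmas \ref{lem-amenable} and \ref{lem-stab}. By Lemma \ref{lem-HO}, $G$ is not $C^\ast$-simple.

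Let $N$ be an amenable normal subgroup of $G$. Then $NM \cap \Lambda$ is an amenable subgroup of $\Lambda$ containing $t$. If it were larger than $\gen{t}$, it would contain a word $v$ beginning and ending with a letter. This is impossible, since $t$ and $vtv^{-1}$ generate a free group of rank two by the normal form theorem. Hence $NM \cap \Lambda = \gen{t}$.

By Lemma \ref{lem-stab}, every $g \in N$ can therefore be written $g = t^k h$ with $h \in H$. In particular every element of $N$ sends the empty word into $\gen{t}$. Apply this to $x^{-1}gx$, where $x$ is a letter, to get
\[ x^{-1}\,t^k\,h(x) \in \gen{t}. \]
By \eqref{eq-au}, $h(x)$ is a letter, and this forces $k = 0$. So $N$ fixes the empty word. Being normal in a transitive permutation group, $N$ is trivial.
\end{proof}

\subsection{Embedding theorem}

It remains to control torsion. We adapt the argument of \cite[Lemma 5.3]{LB17}, using two standard facts from \cite[Chapter I]{Ser}. First, the graph whose vertices are the cosets $wA$ and $w\gen{t}$, and in which each $w \in \Lambda$ is an edge joining $wA$ to $w\gen{t}$, is a tree. Second, a finite group acting on a tree without inversions fixes a vertex.

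\begin{lem} \label{lem-torsion}
If $A$ is torsion free and $\sigma$ has infinite order, then $G$ is torsion free.
\end{lem}

\begin{proof}
For all $g \in G$ and $w \in \Lambda$ there is $k \in \Z$ such that
\[ g(wt^j) = g(w)\,t^j \quad \text{and} \quad g(wx) = g(w)\,\sigma^k(x) \qquad (j \in \Z,\ x \in A). \]
Indeed, this property passes to products. It holds for translations with $k = 0$, and for $a^{\pm 1}$ with $k = \pm 1$ if $w \in A$ and $k = 0$ otherwise. So $G$ acts on the above tree, preserving the two types of vertices.

If $g$ fixes a vertex, these formulas show that it permutes the adjacent edges either by a translation of $\gen{t}$, or by a map $x \mapsto y\sigma^k(x)$ of $A$, with $y \in A$. Such a permutation has finite order only if it is trivial. For the second kind, if its $m$-th power is the identity with $m \geq 1$, then $\sigma^{km} = \mathrm{id}$, so $k = 0$, and then $y^m = 1$, so $y = 1$.

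An element of finite order thus fixes a vertex, and it fixes all the edges at each of its fixed vertices. By connectedness it fixes every edge, so it is the identity of $\mathrm{Sym}(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-embedding}]
Take $A = \Gamma \times \Z^2$ and $\sigma(\gamma,m,n) = (\gamma,m+n,n)$, an automorphism of infinite order. The group $G = G(A,\sigma)$ contains $\Gamma$, and Theorem \ref{thm-main} applies to it. It is generated by $\Gamma$ and four more elements, and by Lemma \ref{lem-torsion} it is torsion free when $\Gamma$ is.
\end{proof}

\end{document}
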